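\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Nb}{\mathcal N}
\newcommand{\W}{\mathsf W}
\newcommand{\kk}{\mathsf k}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
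\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Sharp Fourier decay of complex Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the almost sure decay of the Fourier coefficients $c_n$ of Gaussian multiplicative chaos on the torus $\T^d$, including the power of the logarithm, in every dimension and for every nonzero subcritical parameter $\gamma=\alpha+\ii\beta$. The covariance of the field may differ from the logarithmic kernel by any function in $H^{d+\delta}$. We compute the Fourier dimension $D$ and show that the largest values of $|n|^{D/2}|c_n|$ are of order $(\log|n|)^{b+o(1)}$, where $b=1/2$, $1/4$ or $-|\alpha|/(2\sqrt{2d})$ according as $|\alpha|$ is smaller than, equal to or larger than $\sqrt{d/2}$.

In the first regime, which contains imaginary chaos, we obtain the exact constant and prove convergence of the high frequencies to a white noise of random intensity. For smooth perturbations we also treat the boundary $|\alpha|+|\beta|=\sqrt{2d}$. There the exponent jumps to $1-3|\alpha|/(2\sqrt{2d})$, so that the coefficients are unbounded when $|\alpha|<\frac23\sqrt{2d}$.

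The proofs combine a localized martingale inequality, a Gaussian approximation for maxima, and estimates on the highest points of the field.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian multiplicative chaos (GMC) gives a meaning to the exponential of a log-correlated Gaussian field. For a real parameter it is the random measure constructed by Kahane \cite{Kah}. For a complex parameter it is in general only a random distribution \cite{LRV,JSW,Lac1}. This paper is about the size of its Fourier coefficients.

Let $\T^d=(\R/2\pi\Z)^d$, and fix an even function $\mathrm{Log}$ that is smooth on $\T^d\setminus\{0\}$ and equals $\log(1/|x|)$ near $0$. We consider a centered Gaussian field $X$ with covariance
\begin{equation}\label{eq:cov}
K(x,y)=\mathrm{Log}(x-y)+g(x,y),\qquad g\in H^{d+\delta}(\T^d\times\T^d)\text{ for some }\delta>0.
\end{equation}
This is the regularity under which complex chaos is constructed in \cite{JSW,Lac1}. For $\gamma=\alpha+\ii\beta$ and a smooth convolution approximation $X^\ep$ of $X$, set
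\[
M_\gamma=\lim_{\ep\to0}\exp\Big(\gamma X^\ep(x)-\frac{\gamma^2}2\E[X^\ep(x)^2]\Big)\dd x,
\qquad
c_n=\widehat{M_\gamma}(n)=\frac{M_\gamma(e^{-\ii n\cdot x})}{(2\pi)^d}.
\]
Put $\theta=|\alpha|/\sqrt{d/2}$. The limit exists in probability in the subcritical domain, which is the union of $\{0\}$ and
\[
\D_1=\{\theta<1,\ 0<|\gamma|^2<d\},\qquad
\D_2=\{\theta=1,\ |\gamma|^2<d\},\qquad
\D_3=\{\theta>1,\ |\alpha|+|\beta|<\sqrt{2d}\}.
\]
For smooth $g$ it also exists on the part $\B=\{1<\theta<2,\ |\alpha|+|\beta|=\sqrt{2d}\}$ of the boundary; see Sections \ref{sec:ref} and \ref{sec:robust}. The Fourier dimension is
\[
\dim_{\mathrm F}M_\gamma=\sup\{s\in[0,d]:|c_n|^2=O(|n|^{-s})\}.
\]

The harmonic analysis of real GMC was initiated by Garban and Vargas \cite{GV}. Its Fourier dimension was found by Lin, Qiu and Tan \cite{LQT} for $d=1$, and in all dimensions by Chen, Lin and Qiu \cite{CLQ} for a particular field and by Orsoni and Verreault \cite{OV} for smooth $g$. Bonnefont, Rajam\"aki and Vargas \cite{BRV} proved that $\dim_{\mathrm F}M_{\ii\beta}=1-\beta^2$ on the circle, for $g\in H^{3/2+\delta}$ or for stationary $g\in H^{1+\delta}$. They conjectured that for complex $\gamma$ the dimension is the case $d=1$ of
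\[
D=D(\gamma)=\begin{cases}d-\alpha^2-\beta^2,&\theta\le1,\\ (\sqrt{2d}-|\alpha|)^2-\beta^2,&\theta\ge1.\end{cases}
\]
Guo \cite{Guo} recently proved this conjecture for the exact kernel on the circle. On $\D_3\cup\B$ he also bounded $|n|^{D/2}|c_n|$ by $(\log|n|)^{1-3\theta/4}$, up to powers of $\log\log|n|$, and he left open whether the coefficients are bounded on $\B$ when $\theta\le4/3$. Logarithmic rates for the critical real chaos are due to Wong \cite{Wong} and, in sharp form on the circle, to Cai, Chen, Fang and Guo \cite{CCFG}. To our knowledge, the almost sure logarithmic correction had not been identified for any subcritical parameter. Our first result gives it for all of them.

\begin{thm}[Sharp Fourier decay]\label{thm:main}
Let $d\ge1$. Let $\gamma\in\D_1\cup\D_2\cup\D_3$, or let $\gamma\in\B$ and $g$ be smooth. Almost surely,
\[
\limsup_{|n|\to\infty}\frac{\log\big(|n|^{D/2}|c_n|\big)}{\log\log|n|}=b_\gamma:=
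\begin{cases}
1/2,&\gamma\in\D_1,\\
1/4,&\gamma\in\D_2,\\
-\theta/4,&\gamma\in\D_3,\\
1-3\theta/4,&\gamma\in\B.
\end{cases}
\]
\end{thm}

Thus the exponent in Guo's bound is optimal on $\B$, but not on $\D_3$. The following is immediate.

\begin{cor}[Fourier dimension]
For $\gamma\in\D_1\cup\D_2\cup\D_3$, almost surely $\dim_{\mathrm F}M_\gamma=D$, and $|c_n|^2=O(|n|^{-D})$ if and only if $\gamma\in\D_3$. For $\gamma\in\B$ and smooth $g$, almost surely $c_n\to0$ if $|\alpha|>\frac23\sqrt{2d}$, and $(c_n)$ is unbounded if $|\alpha|<\frac23\sqrt{2d}$.
\end{cor}

In $\D_1$ we can be more precise. There $M_{2\alpha}$ is a subcritical real chaos, equal to Lebesgue measure if $\alpha=0$. Define
\[
\mu(\dd x)=\kappa\,e^{|\gamma|^2g(x,x)}M_{2\alpha}(\dd x),\qquad
\kappa=\frac{\Gamma\big((d-|\gamma|^2)/2\big)}{2^{|\gamma|^2}\pi^{d/2}\,\Gamma(|\gamma|^2/2)}.
\]

\begin{thm}[Exact constant]\label{thm:const}
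For $\gamma\in\D_1$, almost surely,
\[
\lim_{N\to\infty}\frac1{\log N}\max_{|n|\le N}|n|^D|c_n|^2=d\,\widehat\mu(0).
\]
\end{thm}

For the imaginary chaos of \cite[Theorem 1.1]{BRV}, whose covariance is $-\log|e^{\ii x}-e^{\ii y}|$, this gives
\[
\limsup_{|n|\to\infty}\frac{|n|^{1-\beta^2}|c_n|^2}{\log|n|}=\frac1\pi\,\Gamma(1-\beta^2)\sin\frac{\pi\beta^2}2\qquad\text{almost surely}.
\]

The measure $\mu$ also governs the fluctuations. Given $X$, let $\Xi$ be the centered complex Gaussian distribution with $\E[\widehat\Xi(k)\overline{\widehat\Xi(k')}\mid X]=\widehat\mu(k-k')$ and $\E[\widehat\Xi(k)\widehat\Xi(k')\mid X]=0$.

\begin{thm}[Convergence toward a white noise]\label{thm:wn}
Let $\gamma\in\D_1$ and $a>d/2$. As $|n|\to\infty$, the pair $(X,|n|^{D/2}e^{-\ii n\cdot x}M_\gamma)$ converges in law to $(X,\Xi)$ in $H^{-a}\times H^{-a}$.
\end{thm}

For the exact kernel on the circle, limit laws of this kind are due to \cite{GV} for real $\gamma$ and to \cite{BRV} for imaginary $\gamma$. The case of a general $g$ was predicted in a remark of \cite{BRV}. A white noise of intensity $M_{2\alpha}$ also appears, outside the subcritical domain, in \cite{Lac3}.

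\begin{rem}
Outside $\D_1$ we do not identify the factor $(\log|n|)^{o(1)}$. In particular, we do not decide whether $(c_n)$ is bounded at the points of $\B$ with $\theta=4/3$. Our statements are for fixed $\gamma$, whereas the dimension formula of \cite{Guo} holds for all subcritical $\gamma$ at once.
\end{rem}

\subsection*{Strategy.}
As in \cite{OV,Guo}, we use a field whose scales have finite range of dependence. In $\D_1\cup\D_2$, the coefficients with $|n|\approx e^t$ are close to a Gaussian vector once the coarse scales are known. As for random trigonometric polynomials \cite{SZ}, taking the maximum costs a factor $\sqrt t$. The variance is of order $1$ in $\D_1$ and of order $t^{-1/2}$ in $\D_2$.

In $\D_3$, the largest coefficients come from single exceptionally high points of the field. These are the analogues of the particles found by Hu and Shi \cite{HS} in the branching random walk. A point of this kind gains nothing from the maximum over $n$. To prove this, we show that the variance concentrates on boundedly many cubes at every scale, and that a small cube sees only few distinct frequencies. On $\B$, all finer scales contribute as well. They produce about $t$ terms of size $t^{-3\theta/4}$, whose phases can be aligned by the choice of $n$.

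\subsection*{Structure of the article.}
Sections \ref{sec:incr}--\ref{sec:lower} concern one reference field. Section \ref{sec:incr} contains the basic estimates and Section \ref{sec:upper} the upper bounds. Section \ref{sec:gauss} treats the Gaussian regimes $\D_1$ and $\D_2$, and Section \ref{sec:lower} the lower bounds in $\D_3$ and $\B$. Section \ref{sec:robust} passes to general fields and completes the proofs of Theorems \ref{thm:main} and \ref{thm:const}. Theorem \ref{thm:wn} is proved in Section \ref{sec:wn}.

\section{The increments of $c_n$}\label{sec:incr}

By symmetry we assume $\alpha\ge0$. We write $\jp n=(1+|n|^2)^{1/2}$. The constants $c,C$ may depend on fixed parameters, but never on a scale or a frequency. \emph{Eventually} means almost surely for all large values of the scale index.

\subsection{A reference field}\label{sec:ref}
Let $\phi\ge0$ be smooth, radial, radially nonincreasing and supported in $B(0,1/2)$, with $\int\phi^2=1$. Put $\kk=\phi*\phi$. Let $\mathsf B$ be a white noise on $\R_+\times\T^d$, with filtration $(\F_t)$, and set
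\[
X_t(x)=\int_0^t\!\!\int e^{dr/2}\phi(e^r(x-y))\,\mathsf B(\dd r,\dd y),\qquad M_t(x)=e^{\gamma X_t(x)-\gamma^2t/2}.
\]
The field $X_t$ is smooth in $x$ and is a standard Brownian motion in $t$. Its limit $X^\star$ has covariance $K^\star(x-y)$, where
\[
K^\star(x)=\int_0^\infty\kk(e^rx)\,\dd r=\log\frac1{|x|}+g^\star(x)
\]
and $g^\star$ is smooth. Until Section \ref{sec:robust}, $M$ is the chaos of $X^\star$ and $c_n=\widehat M(n)$. We also set
\[
V_t=2dt-\sqrt{2d}\,X_t,\qquad W_t=e^{dt-V_t},\qquad \W_t=\int_{\T^d}W_t,\qquad w_t=e^{(D-d)t}|M_t|^2 .
\]
Thus $W_t$ is the critical real martingale, and a computation gives
\begin{equation}\label{eq:w}
w_t=e^{2\alpha X_t-2\alpha^2t}\quad\text{if }\theta\le1,\qquad w_t=W_te^{-(\theta-1)V_t}\quad\text{if }\theta\ge1.
\end{equation}
We identify these functions with measures, writing for instance $W_t(A)=\int_AW_t$.

We use the following results. They are stated in $\R^d$, but they are local and so apply on $\T^d$.
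\begin{itemize}
\item For subcritical $\gamma$, the mollified chaos converges in $L^1$ against each continuous function, and in probability in $H^{-a}$ for every $a>d/2$ \cite[Theorems 2.2 and 2.3]{Lac1}. For $\gamma\in\B$, it converges against each continuous function in $L^q$ for $1\le q<2/\theta$ \cite[Theorem 2.1]{Lac2}.
\item There is a random variable $\mathcal Z\in(0,\infty)$ such that \cite{DRSV1,DRSV2}
\begin{equation}\label{eq:SH}
\sqrt t\,\W_t\longrightarrow\mathcal Z\quad\text{in probability}.
\end{equation}
\end{itemize}
By the Banach--Steinhaus theorem (compare \cite[Lemma 2.1]{Guo}), the mollified chaos converges in $L^1(\Omega;H^{-d-1})$ in both cases, and on $\B$
\begin{equation}\label{eq:Lq}
\|M(f)\|_{L^q}\le C\|f\|_\infty,\qquad 1\le q<2/\theta.
\end{equation}
Conditioning the mollified chaos on $\F_t$ gives $\E[M\mid\F_t]=M_t$. Hence $M_t\to M$ almost surely in $H^{-d-1}$. On $B(0,1)$, the process $(X_{j+r}-X_j)(x+e^{-j}\,\cdot)$, $r\ge0$, is a copy of $(X_r)$ independent of $\F_j$. Therefore, for $\F_j$-measurable $x$ and smooth $h$ supported in $B(0,1)$,
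\begin{equation}\label{eq:scaling}
\text{given }\F_j,\quad e^{dj}M\big(h(e^j(\cdot-x))/M_j\big)\text{ has the law of }M'(h),
\end{equation}
where $M'$ is an independent copy of $M$.

For a continuous complex martingale $N$ started at $0$, let $[N]$ be the sum of the brackets of its real and imaginary parts. We have
\begin{equation}\label{eq:exp}
\P\big(\sup|N|>y,\ [N]_\infty\le v\big)\le4e^{-y^2/(4v)}.
\end{equation}
If $\dd N_r=\int h_r(x)\,\dd X_r(x)\,\dd x$, then Young's inequality gives
\begin{equation}\label{eq:bracket}
\dd[N]_r\le Ce^{-dr}\|h_r\|_{L^2}^2\,\dd r.
\end{equation}

\subsection{Local oscillations}
For an integer $j\ge0$, let $\Q_j$ be the dyadic partition of $\T^d$ into cubes with side in $(\frac\pi8e^{-j},\frac\pi4e^{-j}]$. Sorting the cubes by their position modulo $8$ gives $8^d$ \emph{classes}. Two cubes of one class are at distance more than $2e^{-j}$. The restrictions of $(X_r-X_j)_{r\ge j}$ to sets at distance more than $e^{-j}$ are independent.

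Let $Q^*$ be the $2e^{-j}$-neighborhood of $Q\in\Q_j$. Define the $\F_j$-measurable function $R_j\ge1$, constant on each $Q$, by
\[
\log R_j=C_0\sup_{y,y'\in Q^*}\ \sup_{(j-1)_+\le r\le j}|X_r(y)-X_j(y')|+C_0\sum_{1\le|\mathbf a|\le d+2}e^{-|\mathbf a|j}\sup_{Q^*}|\partial^{\mathbf a}X_j| .
\]
If $C_0=C_0(d)$ is large, then for $x\in Q$, $y\in Q^*$, $|\mathbf a|\le d+2$ and $(j-1)_+\le r\le j$,
\begin{gather}
e^{-|\mathbf a|j}|\partial^{\mathbf a}F(y)|\le C|F(x)|R_j(x)\qquad\text{for }F\in\{M_j,1/M_j,W_j\},\label{eq:osc}\\
|V_r(y)-V_j(x)|\le\log R_j(x)+2d.\label{eq:oscV}
\end{gather}
Consequently, for $m\ge0$,
\begin{equation}\label{eq:point}
e^{-V_r(y)}R_j(x)^m\le C\int_QW_jR_j^{m+1}.
\end{equation}

\begin{lem}\label{lem:R}
For all $a\in\R$ and $m\ge0$, we have $\sup_{j,x}\E[e^{aX_j(x)-a^2j/2}R_j(x)^m]<\infty$.
\end{lem}

\begin{proof}
For $|\mathbf a|\ge1$, the variance of $e^{-|\mathbf a|j}\partial^{\mathbf a}X_j$ is at most $Ce^{-2|\mathbf a|j}\int_0^je^{2|\mathbf a|r}\dd r\le C$. The law of the last unit of time, rescaled in space, does not depend on $j$. By Sobolev embedding and Doob's inequality, $\log R_j(x)$ has bounded second moment. It is a seminorm of a Gaussian field, so it has uniform Gaussian tails. The exponential weight shifts $X_r(y)$ by $a\int_0^r\kk(e^v(y-x))\,\dd v$, and this changes $\log R_j(x)$ by a bounded amount.
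\end{proof}

\subsection{The critical martingale}
Under the probability $W_t(x)\,\dd\P$, the process $(V_r(x))_{r\le t}$ is a driftless Brownian motion of variance $2d$. Its transition density $p_u$, with killing at $0$, satisfies by the reflection principle
\begin{equation}\label{eq:BM}
p_u(y,y')\le C\min\Big(\frac{yy'}{u^{3/2}},\frac{y'}u\Big),\qquad
\int_0^\infty p_u(y,y')\,\dd y'\le\frac{Cy}{\sqrt u},\qquad
\int_0^\infty p_u(y,y')\,\dd u\le Cy'.
\end{equation}

\begin{lem}\label{lem:crit}
For all $\ep>0$ and $m\ge0$, eventually
\[
\int W_jR_j^m\le j^{-1/2+\ep}\qquad\text{and}\qquad\min_xV_r(x)>(\tfrac12-\ep)\log r .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:R} and Borel--Cantelli, $\int W_jR_j^m\le j^2$ eventually, for every $m$. By \eqref{eq:point}, eventually $V>-4\log T$ on $[0,T]\times\T^d$. By \eqref{eq:BM}, the expectation of $\W_T$ on this event is at most $CT^{-1/2}\log T$. Moreover $\P(\sup_{t\ge T}\W_t>T^\ep\W_T)\le T^{-\ep}$. Borel--Cantelli along dyadic $T$ gives $\W_t\le t^{-1/2+3\ep}$ eventually. Since $R_j^m\le j^\ep+j^{-3}R_j^{m(1+3/\ep)}$ and $\ep$ is arbitrary, the first bound follows. The second follows from the first and \eqref{eq:point}.
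\end{proof}

Let $\mathcal G_{a,t}=\{V>-a\text{ on }[0,t]\times\T^d\}$ and $\mathcal G_a=\bigcap_t\mathcal G_{a,t}$. By Lemma \ref{lem:crit}, $\P(\mathcal G_a)\to1$ as $a\to\infty$, so we may always work on $\mathcal G_a$. By \eqref{eq:BM}, for $h\ge0$,
\begin{equation}\label{eq:ballot}
\E\Big[\ind_{\mathcal G_{a,t}}\int W_t\,h(V_t)\Big]\le C_a\,t^{-3/2}\int_{-a}^\infty(v+a)h(v)\,\dd v .
\end{equation}

\subsection{Localized increments}
Let $\Delta_j=M_{j+1}-M_j$. For a union $A$ of cubes of $\Q_j$, put
\[
\Delta_j^A(x)=\gamma\int_j^{j+1}\!\!\int_AM_r(x)\,e^{dr/2}\phi(e^r(x-y))\,\mathsf B(\dd r,\dd y).
\]
This is additive in $A$ and is supported within $e^{-j}/2$ of $A$. By It\^o's formula, $\Delta_j^{\T^d}=\Delta_j$. Define
\[
\|F\|_{(j)}=e^{Dj/2}\sup_n\jp{e^{-j}n}^d|\widehat F(n)|,\qquad Z_j=\|\Delta_j\|_{(j)},\qquad\nu_j(A)=\int_Aw_jR_j^2 .
\]
The point of the next lemma is that the supremum over frequencies costs $\sqrt u$ rather than $\sqrt j$.

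\begin{lem}\label{lem:key}
Let $u\ge1$. Let $A$ be an $\F_j$-measurable union of cubes of $\Q_j$, contained in a cube of side $e^{u-j}$. For all $m,\lambda\ge1$,
\[
\P\Big(\|\Delta_j^A\|_{(j)}>\lambda\sqrt{u\,\nu_j(A)}\ \Big|\ \F_j\Big)\le C_m\lambda^{-m}.
\]
The choice $A=\T^d$, $u=j+2$ is allowed.
\end{lem}

\begin{proof}
We work conditionally on $\F_j$ and write $F=\Delta_j^A$. Let $L=\max(1,\lfloor e^{j-u}\rfloor)$. We first show that, up to a constant, the supremum defining $\|F\|_{(j)}$ may be restricted to $L\Z^d$. If $L>1$, then $F$ is supported in a cube of side $2/L$. So $F$ is the product of its $(2\pi/L)\Z^d$-periodization with a smooth bump at scale $1/L$. Hence
\[
|\widehat F(n)|\le C\sum_{k\in L\Z^d}\jp{(n-k)/L}^{-2d-1}|\widehat F(k)|.
\]
The claim follows because $\jp{e^{-j}n}\le2\jp{e^{-j}k}\jp{(n-k)/L}$.

Let $R'(y)$ be the supremum over $r\in[j,j+1]$ of the $C^{d+1}$ norm of $(M_r/M_j)(y+e^{-j}\cdot)$ on $B(0,1)$. It is independent of $\F_j$, and all its moments are bounded uniformly. Integration by parts and \eqref{eq:osc} give, for $r\in[j,j+1]$,
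\[
\Big|\int e^{-\ii n\cdot x}M_r(x)\phi(e^r(x-y))\,\dd x\Big|\le Ce^{-dj}\jp{e^{-j}n}^{-d-1}|M_j(y)|R_j(y)R'(y).
\]
So $e^{Dj/2}\jp{e^{-j}n}^d\widehat F(n)$ is the terminal value of a martingale with bracket at most $\jp{e^{-j}n}^{-2}U$, where $U=C\int_A(R')^2\,\dd\nu_j$. By Minkowski's inequality, $U>\lambda\nu_j(A)$ has probability at most $C_m\lambda^{-m}$. By \eqref{eq:exp}, the probability that $U\le\lambda\nu_j(A)$ and that one of these values with $n\in L\Z^d$ exceeds $2\lambda\sqrt{u\nu_j(A)}$ is at most
\[
4\sum_{n\in L\Z^d}e^{-\lambda u\jp{e^{-j}n}^2}\le Ce^{du-\lambda u}\le Ce^{-\lambda/2}\qquad(\lambda\ge2d).\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:upper}

For $b\in\R$, put
\[
\Nb_b(F)=\sup_n\jp n^{D/2}\big(\log(2+|n|)\big)^{-b}|\widehat F(n)|.
\]
Theorem \ref{thm:main} says that almost surely $\Nb_b(M)<\infty$ for $b>b_\gamma$ and $\Nb_b(M)=\infty$ for $b<b_\gamma$.

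\subsection{The size of the increments}

\begin{prop}\label{prop:Z}
For every $\ep>0$, eventually
\[
Z_j\le j^2\ \text{ in }\D_1,\qquad Z_j\le j^{1/4+\ep}\ \text{ in }\D_2,\qquad Z_j\le j^{-\theta/4+\ep}\ \text{ in }\D_3\cup\B.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:key}, eventually $Z_j\le j^{1/2+\ep}\nu_j(\T^d)^{1/2}$. In $\D_1$, Lemma \ref{lem:R} gives $\nu_j(\T^d)\le j^2$ eventually. In $\D_2$ we have $w_j=W_j$, and Lemma \ref{lem:crit} applies. This proves the first two bounds.

Let $\theta>1$ and $z=(\frac12-\ep)\log j$. For a power of two $u\le j/2$ and $Q\in\Q_{j-u}$, set
\[
Y_Q=\int_Qw_j(x)\,\ind\{V_r(x)>z\text{ for all }r\in[j-u,j]\}\,\dd x .
\]
By \eqref{eq:w} and the bound $p_u(y,y')\le Cy'/u$,
\[
\sum_Q\E[Y_Q\mid\F_{j-u}]\le\mathfrak m_u:=Cu^{-1}e^{-(\theta-1)z}\,\W_{j-u}.
\]
Fix an integer $q\ge3/\ep$. In one class, let $\Sigma$ be the sum of all the $Y_Q$ except the $q-1$ largest. Choosing the cubes one at a time, we see that
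\[
\Sigma^q\le\sum_{Q_1,\dots,Q_q\text{ distinct}}Y_{Q_1}\cdots Y_{Q_q},
\]
where the cubes run over the class. These variables are independent given $\F_{j-u}$. So $\E[\Sigma^q\mid\F_{j-u}]\le\mathfrak m_u^q$, and $\P(\Sigma>j^\ep\mathfrak m_u)\le j^{-3}$.

Let $H_u$ be the union, over all classes, of the discarded cubes. It is $\F_j$-measurable and consists of at most $8^dq$ cubes of $\Q_{j-u}$. By Lemma \ref{lem:crit}, eventually the indicators in the $Y_Q$ all equal $1$, and
\[
\nu_j(A)\le j^\ep w_j(A)+j^{-3}\int W_jR_j^{2+6/\ep}\le j^\ep w_j(A)+j^{-3}\qquad\text{for all }A.
\]
Using $\W_t\le t^{-1/2+\ep}$ and Borel--Cantelli, we get eventually, for all our values of $u$,
\begin{equation}\label{eq:heavy}
\nu_j(\T^d\setminus H_u)\le u^{-1}j^{-\theta/2+C\ep},\qquad\nu_j(\T^d)\le j^{-\theta/2+C\ep}.
\end{equation}
Here the constant in the exponent is absolute.

For the first power of two $u>j/2$, put $H_u=\T^d$. The sets $A_u=H_u\setminus\bigcup_{v<u}H_v$ partition $\T^d$, and \eqref{eq:heavy} gives $u\,\nu_j(A_u)\le2j^{-\theta/2+C\ep}$. Each $A_u$ splits into at most $8^dq$ pieces, each contained in a cube of side $e^{u-j}$. The exception is the last one, for which we use the parameter $j+2\le4u$. Apply Lemma \ref{lem:key} with $\lambda=j^\ep$ to these $O(\log j)$ pieces and sum. We obtain $Z_j\le j^{-\theta/4+C\ep}$ eventually.
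\end{proof}

Multiplication by a fixed smooth $f$ is bounded for $\|\cdot\|_{(j)}$, uniformly in $j$. Since $D<d$, it follows that
\begin{equation}\label{eq:sum}
|n|^{D/2}|\widehat{f\Delta_j}(n)|\le C_f\,e^{-D|j-\log|n||/2}Z_j,\qquad n\ne0 .
\end{equation}
Take $f=1$ and sum over $j$. This gives $\Nb_b(M)<\infty$ for $b>b_\gamma$ in $\D_2$ and in $\D_3$.

\subsection{The boundary}
Let $\gamma\in\B$, so that $D=0$. The bound proved here is due to Guo \cite{Guo} for $d=1$. Let $T$ be dyadic, $e^T\le|n|<e^{2T}$ and $t=\lceil\log|n|\rceil$. In $c_n=\sum_j\widehat{\Delta_j}(n)$, the terms with $j<t$ contribute at most $C\sum_{j<t}e^{-d(t-j)}Z_j$. This is $O(T^{-\theta/4+\ep})$, and $-\theta/4<b_\gamma$.

For $j\ge t$, we split $\Delta_j$ according to whether $V_j\le z$ or $V_j>z$, where $z=\frac32\log T$. Since $|M_j|=W_je^{(1-\theta/2)V_j}$, \eqref{eq:ballot} gives
\[
\E\Big[\ind_{\mathcal G_a}\sum_{j\ge T}\int|\Delta_j|\ind_{\{V_j\le z\}}\Big]\le CT^{-1/2}z\,e^{(1-\theta/2)z}\le CT^{1-3\theta/4}\log T.
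\]
So the first part is eventually at most $T^{b_\gamma+\ep}$, uniformly in $n$. By \eqref{eq:bracket}, the second part is the limit of a martingale with bracket at most
\[
U_T=C\sum_{j\ge T}\int_j^{j+1}e^{-dr}\int|M_r|^2\ind_{\{V_j>z\}}\,\dd x\,\dd r.
\]
By \eqref{eq:ballot}, $\E[\ind_{\mathcal G_a}U_T]\le CT^{-1/2}z\,e^{-(\theta-1)z}\le CT^{1-3\theta/2}\log T$. Hence $U_T\le T^{1-3\theta/2+\ep}$ eventually. By \eqref{eq:exp} and a union bound over the $O(e^{2dT})$ frequencies, the second part is also eventually at most $T^{b_\gamma+\ep}$. Thus $\Nb_b(M)<\infty$ for $b>b_\gamma$.

\section{Gaussian approximation}\label{sec:gauss}

\subsection{A comparison lemma}
The following lemma is a locally dependent version of the argument of Chernozhukov, Chetverikov and Kato \cite{CCK}.

\begin{lem}\label{lem:stein}
Let $S=\sum_Q\xi_Q$ be a finite sum of centered random vectors in $\R^{\mathcal I}$, admitting a dependency graph of bounded degree. Let $G$ be a centered Gaussian vector with the same covariance. Put $\varrho=\sum_Q\E\|\xi_Q\|_\infty^3$ and $L=\log|\mathcal I|$. The constants below depend on the degree.
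\begin{enumerate}
\item[(i)] For $\Phi\in C^3$ with bounded derivatives,
\[
|\E\Phi(S)-\E\Phi(G)|\le C\varrho\,\|\Phi'''\|,\qquad\text{where }\|\Phi'''\|=\sup_x\sum_{i,j,k}|\partial_{ijk}\Phi(x)|.
\]
\item[(ii)] Suppose that $\Var S_i\le v$ and $\Var(S_i-S_{i'})\ge2v'\ge0$ for all $i\ne i'$. For $\ep>0$, the inequalities
\[
(\sqrt{v'}-\ep\sqrt v)\sqrt{2L}\le\max_iS_i\le(1+\ep)\sqrt{2vL}
\]
hold except with probability $C_\ep(e^{-c_\ep L}+\varrho\sqrt L\,v^{-3/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $G$ independent of the $\xi_Q$, and put $U=\sqrt\tau S+\sqrt{1-\tau}\,G$. Let $\eta_Q$ and $\eta'_Q$ be the sums of the $\xi_{Q'}$ at graph distance at most $1$ and at most $2$ from $Q$. The covariance of $S$ is $\sum_Q\E[\xi_Q\otimes\eta_Q]$. Gaussian integration by parts gives
\[
2\frac{\dd}{\dd\tau}\E\Phi(U)=\sum_Q\Big(\tau^{-1/2}\,\E[\xi_Q\cdot\nabla\Phi(U)]-\E[\xi_Q\otimes\eta_Q]:\E\nabla^2\Phi(U)\Big).
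\]
We have $\E[\xi_Q\cdot\nabla\Phi(U-\sqrt\tau\eta_Q)]=0$. So, by Taylor's formula, the first term may be replaced by $\E[\xi_Q\otimes\eta_Q:\nabla^2\Phi(U)]$. In both terms, replace $U$ by $U-\sqrt\tau\eta_Q'$, which is independent of $\xi_Q\otimes\eta_Q$. The two terms then cancel. By H\"older's inequality, the errors sum to at most $C\varrho\|\Phi'''\|$.

(ii) We may assume that $L$ is large. For $G$, the inequalities hold with $\ep/2$ in place of $\ep$, except with probability $Ce^{-cL}$. The upper one is a union bound. The lower one follows from the Sudakov--Fernique comparison with independent variables and from Gaussian concentration \cite{LT}.

For $\eta>0$, the function $F(x)=\frac\eta L\log\sum_ie^{Lx_i/\eta}$ lies between $\max_i x_i$ and $\max_i x_i+\eta$. For $p\le3$, the absolute values of its derivatives of order $p$ sum to at most $6(L/\eta)^{p-1}$. So, for a fixed smooth step function $\psi$, the function $\Phi=\psi((F-y)/\eta)$ satisfies $\|\Phi'''\|\le CL^2\eta^{-3}$. Apply (i) with $\eta=\ep\sqrt{vL}/10$.
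\end{proof}

\subsection{The conditional covariance}
Let $\gamma\in\D_1\cup\D_2$, and let $f$ be a deterministic smooth function. For integers $1\le\ell\le t/2$, put $s=t-\ell$ and $\Lambda_t=\{n:e^{t-1}\le|n|\le e^{t+1}\}$. For $n\in\Lambda_t$, let $S_n$ be $|n|^{D/2}$ times the $n$-th Fourier coefficient of $f(M_{t+\ell}-M_s)$. If $Z_j=O(j^b)$ with $b\ge0$, then \eqref{eq:sum} gives
\begin{equation}\label{eq:rem}
\max_{n\in\Lambda_t}\big||n|^{D/2}\widehat{fM}(n)-S_n\big|=O(e^{-D\ell/2}t^b).
\end{equation}
Splitting the integral over the cubes $Q\in\Q_s$, we write $(S_n)_{n\in\Lambda_t}=\sum_Q\xi_Q$. Given $\F_s$, the $\xi_Q$ are centered and have a dependency graph of bounded degree. Put $\kappa_\star=\kappa e^{|\gamma|^2g^\star(0)}$ and $\mu_s=\kappa_\star|f|^2w_s$.

\begin{prop}\label{prop:cov}
For $n,n'\in\Lambda_t$,
\begin{align}
\E[S_n\overline{S_{n'}}\mid\F_s]&=(|n|/|n'|)^{D/2}\,\widehat{\mu_s}(n-n')+O(e^{-c\ell}\nu_s(\T^d)),\label{eq:c1}\\
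\E[S_nS_{n'}\mid\F_s]&=O(e^{-c\ell}\nu_s(\T^d))\qquad\text{if }|n+n'|\ge e^{t-1}.\label{eq:c2}
\end{align}
Moreover,
\begin{equation}\label{eq:c3}
\sum_Q\E[\|\xi_Q\|_\infty^3\mid\F_s]\le Ce^{C\ell}\sum_Qw_s(Q)^{3/2}.
\end{equation}
\end{prop}

\begin{proof}
Put $F=fM_s$, $\zeta=e^{-s}n'$ and $H(y)=\exp(|\gamma|^2\int_0^{2\ell}\kk(e^ry)\,\dd r)-1$. The left side of \eqref{eq:c1} equals
\begin{equation}\label{eq:double}
\frac{|n|^{D/2}|n'|^{D/2}}{(2\pi)^{2d}e^{ds}}\int_{\T^d}e^{-\ii(n-n')\cdot x}F(x)\int_{\R^d}e^{-\ii\zeta\cdot y}\,\overline{F(x-e^{-s}y)}\,H(y)\,\dd y\,\dd x .
\end{equation}
Let $H_\infty=e^{|\gamma|^2K^\star}-1$, which is supported in $B(0,1)$. It agrees with $H$ for $|y|\ge e^{-2\ell}$, so $\|H-H_\infty\|_{L^1}\le Ce^{-2D\ell}$. We claim that, for $|\zeta|\ge1$,
\begin{equation}\label{eq:riesz}
\frac1{(2\pi)^d}\int e^{-\ii\zeta\cdot y}h(y)H_\infty(y)\,\dd y=\kappa_\star|\zeta|^{-D}\Big(h(0)+O\big(|\zeta|^{-1}\|h\|_{C^{d+2}(B(0,2))}\big)\Big).
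\end{equation}
Indeed, we may cut $h$ off so that it is supported in $B(0,2)$. Then $hH_\infty=|y|^{-|\gamma|^2}h_1-h$, with $h_1=he^{|\gamma|^2g^\star}$. The Fourier transforms of $h$ and $h_1$ are $O(\jp\omega^{-d-2})$, and that of $|y|^{-|\gamma|^2}$ is $(2\pi)^d\kappa|\omega|^{-D}$. In the resulting convolution, use $|\zeta-\omega|^{-D}=|\zeta|^{-D}(1+O(|\omega|/|\zeta|))$ for $|\omega|\le|\zeta|/2$. The remaining region contributes $O(|\zeta|^{-D-2})$. This proves \eqref{eq:riesz}. Since $|\zeta|\asymp e^\ell$, inserting it in \eqref{eq:double} and using \eqref{eq:osc} gives \eqref{eq:c1}.

The formula for $\E[S_nS_{n'}\mid\F_s]$ is similar. It has $\gamma^2$ in place of $|\gamma|^2$, which gives a kernel bounded in modulus by $H$. Its integral in $x$ is $\int e^{-\ii(n+n')\cdot x}F(x)F(x-e^{-s}y)\,\dd x$. Integrating by parts $d+1$ times gives the bound $Ce^{(D-d-1)\ell}\nu_s(\T^d)$, hence \eqref{eq:c2}.

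Finally, $\E|M_{t+\ell}/M_s|^3\le e^{C\ell}$, and $e^{Ds/2}\int_Q|M_s|\le w_s(Q)^{1/2}$ by Cauchy--Schwarz. Minkowski's inequality gives \eqref{eq:c3}.
\end{proof}

For lower bounds we use the sets of frequencies
\[
\Gamma(N,h)=\{n\in\lceil h\rceil\Z^d:|n-(2N,0,\dots,0)|\le N/2\}.
\]

\subsection{The exact constant}

\begin{prop}\label{prop:const}
Let $\gamma\in\D_1$, let $f$ be smooth, and put $\sigma_f^2=\kappa_\star(2\pi)^{-d}\int|f|^2\,\dd M^\star_{2\alpha}$, where $M^\star_{2\alpha}$ is the real chaos of $X^\star$. Almost surely,
\[
\lim_{N\to\infty}\frac1{\log N}\max_{|n|\le N}|n|^D|\widehat{fM}(n)|^2=d\sigma_f^2 .
\]
\end{prop}

\begin{proof}
Take $\ell=\lfloor\sqrt t\rfloor$. The errors in \eqref{eq:rem}, \eqref{eq:c1} and \eqref{eq:c2} tend to $0$ almost surely, and $\widehat{\mu_s}(0)\to\sigma_f^2$ by \eqref{eq:w}. It suffices to show that $t^{-1}\max_{\Lambda_t}|S_n|^2\to d\sigma_f^2$.

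Choose $q\in(1,3/2)$ with $2\alpha^2q<d$. By Jensen's inequality,
\[
\E\sum_Qw_s(Q)^q\le Ce^{-(q-1)(d-2\alpha^2q)s}.
\]
So the right side of \eqref{eq:c3} is eventually at most $e^{-ct}$.

Apply Lemma \ref{lem:stein}(ii), given $\F_s$, to the variables $\Re(e^{2\pi\ii p/t}S_n)$ with $0\le p<t$ and $n\in\Lambda_t$. Here $L\sim dt$, and we may eventually take $v=\widehat{\mu_s}(0)/2+\ep$. The conditional probability of failure is eventually at most $e^{-ct}$. Borel--Cantelli gives the upper bound.

For the lower bound, consider $\Re S_n$ with $n\in\Gamma(e^t,e^{\ep t})\subset\Lambda_t$, so that $L\sim d(1-\ep)t$. We have $\sup_s|\widehat{\mu_s}(k)|\to0$ almost surely as $|k|\to\infty$. This is clear if $\alpha=0$. Otherwise it follows from Proposition \ref{prop:Z} and \eqref{eq:sum}, applied to the real subcritical parameter $2\alpha$. Hence $\Var(\Re S_n-\Re S_{n'}\mid\F_s)=\sigma_f^2+o(1)$, uniformly in $n\ne n'$. Lemma \ref{lem:stein}(ii), with $v'=(\widehat{\mu_s}(0)/2-\ep)_+$, and Borel--Cantelli give the lower bound.
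\end{proof}

\subsection{The line $\theta=1$}
In $\D_2$ the intensity is the critical martingale. We need to know that its high Fourier coefficients are small compared with its mass.

\begin{lem}\label{lem:flat}
Let $\ep\in(0,1)$ and $u=\lfloor s^{1-\ep}\rfloor$. As the integer $s$ tends to infinity,
\[
\sqrt s\,\max\big\{|\widehat{W_s}(k)|:e^{s-u/2}\le|k|\le e^{2s}\big\}\longrightarrow0\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
Put $s_0=s-u$, $z=4\log s$ and $\tau(x)=s\wedge\inf\{r\ge s_0:V_r(x)\le z\}$. Write
\[
W_s=W_{s_0}+(W_\tau-W_{s_0})+(W_s-W_\tau).
\]
For the first term, one integration by parts gives $|\widehat{W_{s_0}}(k)|\le Ce^{-u/2}\int W_{s_0}R_{s_0}$, which is negligible.

By \eqref{eq:bracket}, each Fourier coefficient of the second term is the terminal value of a martingale with bracket at most
\[
C\int_{s_0}^s\int W_re^{-V_r}\ind_{\{r<\tau\}}\,\dd x\,\dd r\le Cs^{-3}\sup_r\W_r.
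\]
By \eqref{eq:exp} and a union bound, their maximum is $O(s^{-1})$ in probability.

For the third term, optional stopping and the Brownian description of $V$ give
\[
\E\big[|W_s-W_\tau|(x)\mid\F_{s_0}\big]\le2\,\E\big[W_\tau(x)\ind_{\{\tau(x)<s\}}\mid\F_{s_0}\big]\le2W_{s_0}(x)\,e^{-(V_{s_0}(x)-z)_+^2/(4du)}.
\]
By \eqref{eq:ballot}, the expected $L^1$ norm of this term on $\mathcal G_a$ is $O(s^{-3/2}(z^2+u))=o(s^{-1/2})$.
\end{proof}

\begin{proof}[Proof of the lower bound in $\D_2$]
Take $f=1$, a small $\ep>0$, and $\ell=\lfloor\ep\log t\rfloor$. Put $\ep'=D\ep/4$ and $u=\lfloor s^{1-\ep'}\rfloor$. We apply Lemma \ref{lem:stein}(ii), given $\F_s$, to $\Re S_n$ with $n\in\Gamma(e^t,e^{s-u/2})$. Thus $L\asymp u$.

By \eqref{eq:SH}, $v=\widehat{\mu_s}(0)$ is of order $t^{-1/2}$ in probability. By Lemma \ref{lem:crit}, the errors in \eqref{eq:c1} and \eqref{eq:c2} are $o(t^{-1/2})$. By Lemma \ref{lem:flat}, the hypotheses of Lemma \ref{lem:stein}(ii) therefore hold with $v'=v/4$, with probability tending to $1$.

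Next, $\sum_QW_s(Q)^{3/2}\le\int W_se^{-V_s/2}$ by Jensen's inequality, and this is $O(t^{-3/2})$ in probability by \eqref{eq:ballot}. So $\varrho\sqrt L\,v^{-3/2}=O(t^{-1/4+C\ep})$ in probability, which tends to $0$ for small $\ep$. It follows that $\max_n\Re S_n\ge c\sqrt{vu}$ with probability tending to $1$, and $\sqrt{vu}$ is of order $t^{1/4-\ep'/2}$.

By Proposition \ref{prop:Z}, we may take $b=1/4+\ep'$ in \eqref{eq:rem}, so the remainder is $O(t^{1/4-\ep'})$. Hence $\max_{\Lambda_t}|n|^{D/2}|c_n|\ge t^{1/4-\ep'}$ with probability tending to $1$. Almost surely, this happens for infinitely many $t$.
\end{proof}

\section{Lower bounds for $\theta>1$}\label{sec:lower}

Fix $b<b_\gamma$ and $C_1<\infty$, and let $\mathcal A=\{\Nb_b(M)\le C_1\}$. We must prove that $\P(\mathcal A)=0$. In both cases we use L\'evy's theorem: $\P(\mathcal A\mid\F_j)\to\ind_{\mathcal A}$ almost surely.

\subsection{The region $\D_3$}
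The next lemma is the analogue of the result of Hu and Shi \cite{HS}.

\begin{lem}\label{lem:high}
Let $\ep>0$. Almost surely, for infinitely many integers $j$ there is $x\in\T^d$ with $V_j(x)\le(\frac12+3\ep)\log j$ and $R_j(x)\le j^{2\ep}$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the event that $\mathcal G_a$ holds and $\min_xV_r(x)>(\frac12+\ep)\log r$ for all $r\ge r_0$. By \eqref{eq:bracket}, $\dd[\W]_r\le C\int W_re^{-V_r}\,\dd x\,\dd r$. So \eqref{eq:ballot} gives, for large $T$,
\[
\E\big[\ind_{\mathcal E}([\W]_{4T}-[\W]_T)\big]\le CT^{-1-\ep}\log T.
\]
By \eqref{eq:exp}, $\ind_{\mathcal E}\sqrt T(\W_T-\W_{4T})\to0$ in probability. By \eqref{eq:SH}, the limit is $\ind_{\mathcal E}\mathcal Z/2$. Hence $\P(\mathcal E)=0$ for all $a$ and $r_0$.

Almost surely, then, there are arbitrarily large $r$ and points $x$ with $V_r(x)\le(\frac12+\ep)\log r$. Put $j=\lceil r\rceil$. By \eqref{eq:point} and Lemma \ref{lem:crit}, $R_j(x)^2\le Cj^{2\ep}$. We conclude with \eqref{eq:oscV}.
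\end{proof}

We now test the chaos near such a point, an idea also used for the dimension in \cite{Guo}. Fix a smooth $\chi\ge0$ supported in $B(0,1)$, with $\int\chi>0$. On the $\F_j$-measurable event of Lemma \ref{lem:high}, choose $x$ measurably and put $\psi=\chi(e^j(\cdot-x))/M_j$. By \eqref{eq:osc},
\[
|\widehat\psi(n)|\le Ce^{-dj}|M_j(x)|^{-1}R_j(x)\jp{e^{-j}n}^{-d-1}.
\]
Also $|M_j|=e^{(d-D/2)j-\theta V_j/2}$. On $\mathcal A$, Parseval's identity therefore gives
\[
e^{dj}|M(\psi)|\le C|M_j(x)|^{-1}R_j(x)\,e^{(d-D/2)j}j^b\le Cj^{b+\theta/4+5\ep}=:\eta_j.
\]
For small $\ep$ we have $\eta_j\to0$. By \eqref{eq:scaling}, almost surely $\P(\mathcal A\mid\F_j)\le\P(|M(\chi)|\le\eta_j)$ for infinitely many $j$. The right side tends to $\P(M(\chi)=0)$, which is less than $1$ because $\E M(\chi)=\int\chi$. Hence $\P(\mathcal A)=0$.

\subsection{The boundary}
Let $\gamma\in\B$, and let $s$ be a large integer. For $Q\in\Q_s$ with center $x_Q$, let $\chi_Q$ be a smooth function equal to $1$ within $e^{-s}/4$ of $Q$ and supported within $e^{-s}/2$ of $Q$. We take the $\chi_Q$ to be translates of one function, with derivatives of order $p$ bounded by $C_pe^{ps}$. Put $\zeta_Q=M(\chi_Q)$. Within a class, these variables are independent given $\F_s$.

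Given $\F_s$, let $(\widetilde\zeta_Q)_{Q\in\Q_s}$ be an independent family in which $\widetilde\zeta_Q$ is distributed as the difference of two independent copies of $\zeta_Q$.

\begin{lem}\label{lem:tail}
Let $\ep>0$ and $\lambda=s^{-3\theta/4-\ep}$. There are $\F_s$-measurable numbers $\pi_Q$ such that $0\le\pi_Q\le\P(|\widetilde\zeta_Q|>\lambda\mid\F_s)$ and
\[
s^{-1+\ep}\sum_Q\big|\pi_Q-s^{3/2-\ep}W_s(Q)\big|\longrightarrow0\quad\text{in probability}.
\]
\end{lem}

\begin{proof}
Put $z=\frac32\log s$ and $T=s^3$. By Lemma \ref{lem:crit} applied to $-X_t$, eventually $\max_x V_s(x)\le4ds$. We work on this $\F_s$-measurable event and set $\pi_Q=0$ outside it. Write $\P_s$ and $\E_s$ for conditioning on $\F_s$.

\emph{Reaching level $z$.} Let $\tau=\inf\{r\ge s:\inf_QV_r\le z\}$. We claim that
\begin{equation}\label{eq:hit}
\P_s(\tau\le T)\ge c\min\big(1,e^zW_s(Q)\big).
\end{equation}
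We may assume $\tau>s$, and then $W_s(Q)\le e^{-z}$. By \eqref{eq:BM}, $\E_s[W_T(Q)\ind_{\{\tau>T\}}]\le W_s(Q)/2$. Optional stopping gives $\E_s[W_\tau(Q)\ind_{\{\tau\le T\}}]\ge W_s(Q)/2$. By \eqref{eq:bracket} and the last bound in \eqref{eq:BM},
\[
\E_s[W_{\tau\wedge T}(Q)^2]\le W_s(Q)^2+CW_s(Q)\int_0^\infty ye^{-z-y}\,\dd y\le Ce^{-z}W_s(Q).
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:hit}.

\emph{Controlling the oscillation.} Let $\ep_1>0$ be small. Let $J$ be the first integer $j\in[s,T]$ for which some $x\in Q$ has $V_j(x)\le z+2\ep_1\log s$ and $R_j(x)\le s^{\ep_1}$. Put $J=\infty$ if there is none.

Suppose that $\tau\le T$ and $J=\infty$, and let $j=\lceil\tau\rceil$. By \eqref{eq:oscV}, $R_j>s^{\ep_1}$ on a cube of $\Q_j$ inside $Q$ whose closure contains a point with $V_\tau\le z$. By \eqref{eq:point}, $\int_QW_jR_j^{m+1}\ge ce^{-z}s^{m\ep_1}$. Markov's inequality gives
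\[
\P_s(J<\infty)\ge c\big(\min(1,e^zW_s(Q))-r_Q\big),\qquad r_Q=Ce^zs^{-m\ep_1}\sum_{j=s}^T\E_s\int_QW_jR_j^{m+1}.
\]
For large $m$, Lemma \ref{lem:R} shows that $\E\sum_Qr_Q\to0$.

\emph{From a high point to a large value.} Condition on $\F_J$ with $J<\infty$, and choose such a point $x$. Put $J'=J+2\ep_1\log s$ and $\mathfrak a=e^{-dJ}|M_J(x)|$. Then $\mathfrak a=e^{-\theta V_J(x)/2}\ge s^{-3\theta/4-2\ep_1}$. On the ball $B(x,3e^{-J'})$ we have $\chi_Q=1$ and, by \eqref{eq:osc}, $|M_J/M_J(x)-1|\le1/2$.

Resample the noise in the set $O=[J',J'+1]\times B(x,e^{-J'})$. Let $\zeta_Q'$ be the new value of $\zeta_Q$, and put $Y=\zeta_Q-\zeta_Q'$. The chaos changes only within $1.5\,e^{-J'}$ of $x$. So, in $Y$, we may replace $\chi_Q$ by a bump supported in $B(x,3e^{-J'})$. For a fixed $q\in(1,2/\theta)$, \eqref{eq:Lq} and \eqref{eq:scaling} then give $\|Y\|_{L^q}\le C\mathfrak a$.

The standard Gaussian variable $G=|O|^{-1/2}\mathsf B(O)$ is independent of $\zeta_Q'$. The function $\Psi(y)=\E[X_{J'+1}(y)G]$ is nonnegative, is supported in $B(x,2e^{-J'})$, and has integral of order $e^{-dJ'}$. Gaussian integration by parts in $M_r$, followed by the $L^q$ limit $r\to\infty$, gives
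\[
|\E[YG]|=\Big|\gamma\int M_J\Psi\Big|\ge cs^{-2d\ep_1}\mathfrak a.
\]
If $\ep_1$ is small compared with $\ep$, the right side is much larger than $\lambda$. With $q'$ the conjugate exponent of $q$, H\"older's inequality gives
\[
|\E[YG]|\le2\lambda+C\|Y\|_{L^q}\,\P(|Y|>2\lambda)^{1/(2q')}.
\]
Hence $\P(|Y|>2\lambda)\ge s^{-C\ep_1}$. Since $\zeta_Q$ and $\zeta_Q'$ have the same conditional law, $\P(|\zeta_Q-y|>\lambda)\ge\frac12s^{-C\ep_1}$ for every $y\in\mathbb C$.

For small $\ep_1$ we may therefore take $\pi_Q=s^{-\ep}(\min(1,e^zW_s(Q))-r_Q)_+$. Finally,
\[
\sum_Q(e^zW_s(Q)-1)_+\le e^z\int W_s\ind_{\{V_s<z\}},
\]
which is $O(\log^2s)$ in probability by \eqref{eq:ballot}.
\end{proof}

\begin{proof}[Proof of the lower bound on $\B$]
Choose $\ep\in(0,1/2)$ with $b<b_\gamma-3\ep$. Put $u=\lfloor s^{1-2\ep}\rfloor$ and $\Gamma=\Gamma(e^s/s,e^{s-u/2})$, so that $\log|\Gamma|\asymp u$.

The centers of a class $\mathcal C$ form a translate of $(2\pi/p)\Z^d$, for an integer $p\asymp e^s$. For $n\in\Gamma$, the function $\sum_{Q\in\mathcal C}e^{\ii n\cdot(x-x_Q)}\chi_Q(x)$ is periodic under this lattice and is smooth at scale $1/p$. Expanding it in a Fourier series gives, on $\mathcal A$,
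\[
\Big|\sum_{Q\in\mathcal C}e^{-\ii n\cdot x_Q}\zeta_Q\Big|\le C\sum_{k\in\Z^d}\jp k^{-d-1}|c_{n-pk}|\le Cs^b .
\]
Symmetrizing within each class and summing over the classes, we obtain
\[
\P\Big(\max_{n\in\Gamma}\Big|\sum_Qe^{-\ii n\cdot x_Q}\widetilde\zeta_Q\Big|>Cs^b\ \Big|\ \F_s\Big)\le C\,\P(\mathcal A^c\mid\F_s).
\]
By thinning, construct conditionally independent Bernoulli variables $I_Q\le\ind\{|\widetilde\zeta_Q|>\lambda\}$ with means $\pi_Q$. Let $\varsigma_Q$ be independent random signs. The families $(\widetilde\zeta_Q)$ and $(\varsigma_Q\widetilde\zeta_Q)$ have the same law. Apply the tail form of the contraction principle \cite[Theorem 4.4]{LT} to the real and imaginary parts of the multipliers $\lambda I_Q/\widetilde\zeta_Q$, whose modulus is at most $1$. With $S_n=\sum_Q\varsigma_QI_Q\cos(n\cdot x_Q)$, this gives
\begin{equation}\label{eq:contract}
\P\Big(\lambda\max_{n\in\Gamma}S_n>Cs^b\ \Big|\ \F_s\Big)\le C\,\P(\mathcal A^c\mid\F_s).
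\end{equation}

Put $v=\sum_Q\pi_Q$. By Lemma \ref{lem:tail} and \eqref{eq:SH}, $s^{-1+\ep}v\to\mathcal Z$ in probability. For distinct $n,n'\in\Gamma$, the frequencies $k=2n$ and $k=n\pm n'$ satisfy $e^{s-u/2}\le|k|\le5e^s/s$. In this range, $\sum_QW_s(Q)e^{-\ii k\cdot x_Q}=(2\pi)^d\widehat{W_s}(k)+O(\W_s/s)$. So Lemmas \ref{lem:flat} and \ref{lem:tail} give $\sum_Q\pi_Qe^{-\ii k\cdot x_Q}=o(v)$ in probability, uniformly in $k$. Hence
\[
\Var(S_n\mid\F_s)\le v,\qquad\Var(S_n-S_{n'}\mid\F_s)=(1+o(1))v.
\]
In Lemma \ref{lem:stein}(ii) we have $\varrho\le v$, so the error is $O(e^{-cu}+\sqrt{u/v})$ and tends to $0$. Therefore $\max_\Gamma S_n\ge c\sqrt{uv}\ge s^{1-2\ep}$ with probability tending to $1$.

Since $\lambda s^{1-2\ep}=s^{b_\gamma-3\ep}$, the left side of \eqref{eq:contract} tends to $1$ in probability. The right side tends to $0$ on $\mathcal A$. Hence $\P(\mathcal A)=0$.
\end{proof}

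\section{Robustness under perturbations}\label{sec:robust}

We return to a general field \eqref{eq:cov}, and write $M^\star_\gamma$ for the chaos of $X^\star$. We follow the scheme of \cite[Section 3]{BRV}: a factorization, then a transfer by convolution. The difference is in the coupling. Instead of splitting $g$ into positive and negative parts as in \cite{JSW,BRV}, we take a square root, as in the Feldman--H\'ajek theorem. This is what lowers the required regularity to $H^{d+\delta}$.

\subsection{Factorization}
The kernel $h(x,y)=K(x,y)-K^\star(x-y)$ belongs to $H^{d+\delta}$, and $h(x,x)=g(x,x)-g^\star(0)$.

\begin{lem}\label{lem:coupling}
There is a Gaussian field $Y$, measurable with respect to $X^\star$ and almost surely in $H^{d/2+\delta}(\T^d)$, such that $X^\star+Y$ has the law of $X$.
\end{lem}

\begin{proof}
The covariance operator $A$ of $X^\star$ is diagonal in the Fourier basis. Its eigenvalues are
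\[
\int_0^\infty e^{-dr}\Big|\int_{\R^d}e^{-\ii e^{-r}n\cdot x}\phi(x)\,\dd x\Big|^2\dd r\asymp\jp n^{-d}.
\]
Let $T$ be the operator with kernel $h$. Then $P=A^{-1/2}TA^{-1/2}$ is Hilbert--Schmidt, and $I+P\ge0$ because $A+T\ge0$. The field $\omega=A^{-1/2}X^\star$ is a white noise on $\T^d$. Put
\[
Y=A^{1/2}\big(\sqrt{I+P}-I\big)\omega=TA^{-1/2}\big(I+\sqrt{I+P}\big)^{-1}\omega .
\]
Then $X^\star+Y=A^{1/2}\sqrt{I+P}\,\omega$ has covariance $A+T$. The operator $(I+\sqrt{I+P})^{-1}$ is a contraction, so
\[
\E\|Y\|_{H^{d/2+\delta}}^2\le C\sum_{n,k}\jp n^{d+2\delta}\jp k^d|\widehat h(n,k)|^2\le C\|h\|_{H^{d+\delta}}^2.\qedhere
\]
\end{proof}

We take $X=X^\star+Y$. The mollified chaos of $X$ is that of $X^\star$ multiplied by $\exp(\gamma Y^\ep-\gamma^2h^\ep(x,x)/2)$, where $h^\ep$ is mollified in both variables. Restriction to the diagonal maps $H^{d+\delta}(\T^{2d})$ continuously to $H^{d/2+\delta}(\T^d)$, which is a Banach algebra. So the multiplier converges in $H^{d/2+\delta}$. Since $H^{d/2+\delta}$ acts continuously on $H^{-d/2-\delta}$, we get
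\begin{equation}\label{eq:factor}
M_\gamma=f_\gamma M^\star_\gamma,\qquad f_\gamma=e^{\gamma Y-\gamma^2h(x,x)/2},\qquad f_\gamma,\ 1/f_\gamma\in H^{d/2+\delta}.
\end{equation}
If $g$ is smooth, $\delta$ may be taken arbitrarily large, and the same argument proves the existence of $M_\gamma$ and \eqref{eq:factor} on $\B$. In $\D_1$, comparing \eqref{eq:factor} for $\gamma$ and for $2\alpha$ gives
\begin{equation}\label{eq:mu}
\kappa_\star|f_\gamma|^2M^\star_{2\alpha}=\kappa\,e^{|\gamma|^2g(x,x)}M_{2\alpha}=\mu .
\end{equation}

\subsection{Transfer by convolution}
The next lemma adapts \cite[Lemma 3.2]{BRV} to our weights.

\begin{lem}\label{lem:transfer}
For $0\le D<d$ and $b\in\R$, we have $\Nb_b(fF)\le C\|f\|_{H^{d/2+\delta}}\,\Nb_b(F)$.
\end{lem}

\begin{proof}
Put $\varpi(n)=\jp n^{D/2}(\log(2+|n|))^{-b}$. We must bound $\varpi(n)\sum_k|\widehat f(n-k)|/\varpi(k)$. For $|k|\ge|n|/2$, we have $\varpi(n)\le C\varpi(k)(\log(2+|n-k|))^{|b|}$, and
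\[
\sum_k|\widehat f(k)|(\log(2+|k|))^{|b|}\le C\|f\|_{H^{d/2+\delta}}.
\]
By Cauchy--Schwarz, the remaining terms contribute at most
\[
C\|f\|_{H^{d/2}}\,\varpi(n)\jp n^{-d/2}\Big(\sum_{|k|<|n|/2}\varpi(k)^{-2}\Big)^{1/2}\le C\|f\|_{H^{d/2}},
\]
because $D<d$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:const}}
By \eqref{eq:factor} and Lemma \ref{lem:transfer}, $\Nb_b(M_\gamma)$ is finite if and only if $\Nb_b(M^\star_\gamma)$ is. Sections \ref{sec:upper}--\ref{sec:lower} therefore give Theorem \ref{thm:main} in $\D_2$, $\D_3$ and $\B$.

Let $\gamma\in\D_1$. Almost surely, Proposition \ref{prop:const} holds for all trigonometric polynomials $f$ with coefficients in $\mathbb Q[\ii]$. In particular $\Nb_{1/2}(M^\star_\gamma)<\infty$. By Lemma \ref{lem:transfer}, the seminorms
\[
f\longmapsto(\log N)^{-1/2}\max_{|n|\le N}|n|^{D/2}|\widehat{fM^\star_\gamma}(n)|,\qquad N\ge2,
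\]
are then equicontinuous on $H^{d/2+\delta}$. The map $f\mapsto\sigma_f$ is continuous as well. So the conclusion of Proposition \ref{prop:const} holds almost surely for all $f\in H^{d/2+\delta}$ at once. Taking $f=f_\gamma$ and using \eqref{eq:mu} gives Theorem \ref{thm:const}. Since $\widehat\mu(0)>0$ almost surely, Theorem \ref{thm:main} in $\D_1$ follows. \qed

\section{Convergence toward a white noise}\label{sec:wn}

We prove Theorem \ref{thm:wn}. We may assume $d/2<a\le d/2+\delta$. Put $\Xi_n=|n|^{D/2}e^{-\ii n\cdot x}M^\star_\gamma$. Given $\F_\infty$, let $\Xi^\star$ be the complex white noise associated with the measure $\kappa_\star M^\star_{2\alpha}$.

\subsection*{Tightness}
Up to a constant, $\E|\widehat{M^\star_\gamma}(k)|^2$ is the $k$-th Fourier coefficient of $e^{|\gamma|^2K^\star}$. By \eqref{eq:riesz} it is $O(\jp k^{-D})$. For $d/2<a'<a$, we obtain
\[
\E\|\Xi_n\|_{H^{-a'}}^2\le C|n|^D\sum_k\jp k^{-2a'}\jp{n+k}^{-D}\le C,
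\]
by splitting the sum at $|n+k|=|n|/2$. So $(\Xi_n)$ is tight in $H^{-a}$.

\subsection*{Identification of the limit}
Let $t$ be the integer nearest to $\log|n|$, and take $\ell=\lfloor\sqrt t\rfloor$ and $f=1$. For $k$ in a fixed finite set, $\widehat{\Xi_n}(k)-(1+o(1))S_{n+k}\to0$ almost surely, by \eqref{eq:rem}. By Proposition \ref{prop:cov}, the conditional covariances of the $S_{n+k}$ converge almost surely to those of the $\widehat{\Xi^\star}(k)$. As in the proof of Proposition \ref{prop:const}, the right side of \eqref{eq:c3} tends to $0$. Lemma \ref{lem:stein}(i) gives, for smooth compactly supported $\Phi$,
\[
\E\big[\Phi\big((\widehat{\Xi_n}(k))_k\big)\mid\F_s\big]\longrightarrow\E\big[\Phi\big((\widehat{\Xi^\star}(k))_k\big)\mid\F_\infty\big]\quad\text{in probability}.
\]
Every bounded $\F_\infty$-measurable variable is the $L^1$ limit of its conditional expectations given $\F_s$. Together with tightness, this shows that $\Xi_n\to\Xi^\star$ stably with respect to $\F_\infty$. In particular, $(X,f_\gamma,\Xi_n)$ converges in law to $(X,f_\gamma,\Xi^\star)$.

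Multiplication is continuous from $H^{d/2+\delta}\times H^{-a}$ to $H^{-a}$. By \eqref{eq:factor}, the pair in Theorem \ref{thm:wn} converges to $(X,f_\gamma\Xi^\star)$. By \eqref{eq:mu}, given $\F_\infty$, $f_\gamma\Xi^\star$ is the white noise associated with $\mu$. Since $\mu$ is a function of $X$, the limit has the law of $(X,\Xi)$. \qed

\begin{thebibliography}{99}

\bibitem{BRV} B. Bonnefont, H. Rajam\"aki and V. Vargas, \emph{Fourier dimension of imaginary Gaussian multiplicative chaos}, arXiv:2512.19441.

\bibitem{CCFG} Y. Cai, B. Chen, X. Fang and F. Guo, \emph{Fourier asymptotics of critical Gaussian multiplicative chaos on the circle}, arXiv:2610.05985.

\bibitem{CLQ} Y. Chen, Z. Lin and Y. Qiu, \emph{Exact values of Fourier dimensions of Gaussian multiplicative chaos on high dimensional torus}, arXiv:2507.23494.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato, \emph{Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors}, Ann. Statist. 41 (2013), 2786--2819.

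\bibitem{DRSV1} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, \emph{Critical Gaussian multiplicative chaos: convergence of the derivative martingale}, Ann. Probab. 42 (2014), 1769--1808.

\bibitem{DRSV2} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, \emph{Renormalization of critical Gaussian multiplicative chaos and KPZ relation}, Comm. Math. Phys. 330 (2014), 283--330.

\bibitem{GV} C. Garban and V. Vargas, \emph{Harmonic analysis of Gaussian multiplicative chaos on the circle}, arXiv:2311.04027.

\bibitem{Guo} F. Guo, \emph{The Fourier dimension conjecture for complex Gaussian multiplicative chaos on the circle}, arXiv:2611.15733.

\bibitem{HS} Y. Hu and Z. Shi, \emph{Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees}, Ann. Probab. 37 (2009), 742--789.

\bibitem{JSW} J. Junnila, E. Saksman and C. Webb, \emph{Decompositions of log-correlated fields with applications}, Ann. Appl. Probab. 29 (2019), 3786--3820.

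\bibitem{Kah} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985), 105--150.

\bibitem{Lac1} H. Lacoin, \emph{A universality result for subcritical complex Gaussian multiplicative chaos}, Ann. Appl. Probab. 32 (2022), 269--293; arXiv:2003.14024.

\bibitem{Lac2} H. Lacoin, \emph{Convergence for complex Gaussian multiplicative chaos on phase boundaries}, arXiv:2301.05274.

\bibitem{Lac3} H. Lacoin, \emph{Convergence in law for complex Gaussian multiplicative chaos in phase III}, Ann. Probab. 50 (2022), 950--983.

\bibitem{LRV} H. Lacoin, R. Rhodes and V. Vargas, \emph{Complex Gaussian multiplicative chaos}, Comm. Math. Phys. 337 (2015), 569--632.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LQT} Z. Lin, Y. Qiu and M. Tan, \emph{Harmonic analysis of multiplicative chaos Part I: the proof of Garban--Vargas conjecture for 1D GMC}, arXiv:2411.13923.

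\bibitem{OV} M.-A. Orsoni and W. Verreault, \emph{Fourier decay of Gaussian multiplicative chaos and boundary geometry}, arXiv:2609.11761.

\bibitem{SZ} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. 91 (1954), 245--301.

\bibitem{Wong} M. D. Wong, \emph{Power variations of critical Gaussian multiplicative chaos and their spectral applications}, arXiv:2609.35681.

\end{thebibliography}

\end{document}
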